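\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\norm}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[A short convergence proof for anisotropic threshold dynamics]
{A short convergence proof for anisotropic threshold dynamics with
power-law kernels and a forcing term}
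\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Threshold dynamics; anisotropic mean curvature flow; level set
equation; viscosity solution.}
\subjclass[2020]{35D40, 53E10, 65M12}

\begin{abstract}
We give a short proof of the theorem of Bulanyi and Ruffini that threshold
dynamics with an anisotropic kernel of order $\alpha\in[1,2)$, and with a force
depending on position and time, converges to forced anisotropic mean curvature
motion. The scheme is tested only against quadrics with a nonzero linear part.
One integration along normal lines does this for all $\alpha$, including the
critical value $\alpha=1$. By minimizing over small translates of the test
function, we obtain from the same estimate the viscosity inequality at critical
points and the initial condition. The only outside ingredient is the
well-posedness of the limit equation.
\end{abstract}

\maketitle
\tableofcontents

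\section{Introduction}

\subsection{General discussion}
This note concerns schemes that move a set by alternating a convolution with a
thresholding. The first of them, with the Gaussian kernel, was proposed by
Bence, Merriman and Osher \cite{BMO}. Its convergence to mean curvature motion is
due to Evans \cite{Evans} and to Barles and Georgelin \cite{BG}. Ishii
\cite{Ishii} allowed other radial kernels, and Ishii, Pires and Souganidis
\cite{IPS} allowed anisotropic kernels with a finite second moment. Caffarelli
and Souganidis \cite{CS} studied fractional heat kernels of order
$\alpha\in(0,2)$ and found that the limit motion is local exactly when
$\alpha\geq1$. Anisotropic kernels with the same decay, together with a forcing
term, were treated by Chambolle, Novaga and Ruffini \cite{CNR} for $\alpha<1$ and
by Bulanyi and Ruffini \cite{BR} for $\alpha\in[1,2)$.

Our purpose is to simplify the proof of the main theorem of \cite{BR}. The
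original proof, which is the only one we know, is modelled on \cite{CS}. It has
one consistency argument for $\alpha>1$ and another for $\alpha=1$. Each
regularizes the sign function and differentiates an integral with respect to the
small parameter. Each is followed by three more cases for test functions with
vanishing gradient, and these rely on a reformulation of the notion of viscosity
solution taken from \cite{BG}. We keep the general method of Barles and
Souganidis \cite{BS} and replace these steps by two observations.

First, the kernel is constant, up to a factor $1+o(1)$, on each normal segment
joining a hyperplane to a nearby quadric. The mass between the two surfaces is
therefore given by the moments of order zero and two of the kernel on the
hyperplane. No derivative of the kernel is taken, and the value of $\alpha$
matters only in the three elementary integrals of Lemma~\ref{lem:kernel}.

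Second, we minimize the test function over the $r$-neighborhoods of the discrete
sets, with $r>0$ independent of the time step. If the gradient vanishes in the
limit, the discrete set at the previous step avoids a ball of radius at least
$r$. A sphere of fixed radius is a nondegenerate quadric, so the first
observation applies again. The argument is valid at time zero, where it gives
the initial condition.

Both observations have precedents. Integration over the tangent hyperplane is
classical for rapidly decaying kernels \cite{Evans,IPS}. It is used for singular
kernels in \cite[Proposition~2]{Imbert} and \cite[Section~4]{BR}; see also
\cite{AFT} for one step of fractional diffusion applied to a smooth set. Balls
are used at critical points and at the initial time in \cite{CNR}, where their
speed is estimated by a separate computation. Minimization over translates is a
standard inf-convolution, and our two cases parallel those behind
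\cite[Proposition~2.2]{BG}. What we add is to perform this minimization on the
discrete sets, so that a single estimate of the scheme suffices, and to prove
that estimate for all $\alpha$ at once.

\subsection{Mathematical setting}
Fix $N\geq2$, $\alpha\in[1,2)$, a norm $\norm$ on $\R^N$ and
$g\in C(\R^N\times[0,+\infty))$. To a small time step $h>0$ we associate two
numbers $\eps$ and $\beta$, tending to $0$ with $h$, by
\begin{equation}\label{eq:scales}
h=\eps\beta,\qquad
\beta=\begin{cases}
\eps&\text{if }\alpha\in(1,2),\\
\eps|\ln\eps|&\text{if }\alpha=1.
\end{cases}
\end{equation}
In the notation of \cite{BR}, $\eps=\sigma_\alpha(h)^{1/\alpha}$ and
$\beta=\beta(\alpha,h)$. The kernels are
\begin{equation}\label{eq:kernel}
P(y)=\frac{1}{1+\norm(y)^{N+\alpha}},\qquad
J_h(y)=\eps^{-N}P(y/\eps)=\frac{\eps^\alpha}{\eps^{N+\alpha}+\norm(y)^{N+\alpha}}.
\end{equation}
Given an open set $\Omega_0\subset\R^N$, the scheme starts from
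$u_h(\cdot,0)=\one_{\Omega_0}-\one_{\R^N\setminus\overline{\Omega}_0}$ and sets
\begin{equation}\label{eq:scheme}
u_h(\cdot,t+h)=\sign\bigl(J_h*u_h(\cdot,t)+\beta g(\cdot,t)\bigr),
\qquad t\in h\mathbb{N},
\end{equation}
where $\sign$ equals $1$ on $(0,+\infty)$ and $-1$ on $(-\infty,0]$.

\subsection{Main result}
The limit equation is
\begin{equation}\label{eq:pde}
\partial_tu=H(x,t,Du,D^2u)\quad\text{in }\R^N\times(0,+\infty).
\end{equation}
Here, for $p\neq0$ and a symmetric matrix $M$,
\begin{gather*}
H(x,t,p,M)=\mu(p)\bigl(\tr(M\A(p))+g(x,t)|p|\bigr),\\
\mu(p)=\Bigl(2\int_{p^\perp}P\,d\Hd^{N-1}\Bigr)^{-1},\qquad
\A(p)=C_{N,\alpha}\int_{\Sph\cap p^\perp}
\frac{\theta\otimes\theta}{\norm(\theta)^{N+1}}\,d\Hd^{N-2}(\theta),
\end{gather*}
with $C_{N,\alpha}=\int_0^{+\infty}\tau^N(1+\tau^{N+\alpha})^{-1}\,d\tau$ for
$\alpha>1$ and $C_{N,1}=1$. As in \cite{BR}, the Cauchy problem for
\eqref{eq:pde} is taken to be well posed, with uniqueness given by the comparison
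principle (see Definition~\ref{def:cp} and Remark~\ref{rem:cp}). We write
$\liminf_*u_h(x,t)$ and $\limsup^*u_h(x,t)$ for the lower and upper limits of
$u_h(y,nh)$ as $h\to0$ and $(y,nh)\to(x,t)$.

\begin{theorem}[Bulanyi and Ruffini \cite{BR}]\label{thm:main}
Suppose that $\Omega_0=\{u_0>0\}$ for a uniformly continuous function
$u_0:\R^N\to\R$, and that $u$ is the unique viscosity solution of \eqref{eq:pde}
with $u(\cdot,0)=u_0$. Then, in $\R^N\times[0,+\infty)$,
\[
\liminf\nolimits_*u_h=1\ \text{ on }\{u>0\}
\qquad\text{and}\qquad
\limsup\nolimits^*u_h=-1\ \text{ on }\{u<0\}.
\]
\end{theorem}

\section{Preliminaries}

\subsection{Conventions and notation}
We write $\mathbb{N}=\{0,1,\dots\}$. The open Euclidean ball with center $x$ and
radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. The hyperplane through the origin
orthogonal to $p$ is $p^\perp$, and $\Hd^k$ is the $k$-dimensional Hausdorff
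measure. On a hyperplane we abbreviate $d\Hd^{N-1}(z)$ to $dz$. Constants $C$ do
not depend on $h$. Assertions involving $h$ are made for sufficiently small $h$,
and subsequences are not relabeled.

\subsection{Definitions}
In polar coordinates, both $1/\mu(p)$ and $\A(p)$ are integrals of fixed
continuous functions over $\Sph\cap p^\perp$. Hence $\mu$ and $\A$ are
continuous, even and $0$-homogeneous. Moreover, $\mu>0$, $\A\geq0$ and
$\A(p)p=0$. The upper and lower semicontinuous envelopes $H^*$ and $H_*$ thus
agree with $H$ for $p\neq0$, and
\begin{equation}\label{eq:Hzero}
H^*(x,t,0,0)=0,\qquad H^*(x,t,0,M)\geq0\quad\text{if }M\geq0.
\end{equation}

\begin{defn}[see \cite{CIL}]
A locally bounded upper semicontinuous function $v$ on $\R^N\times[0,+\infty)$ is
a \emph{subsolution} of \eqref{eq:pde} if
$\partial_t\varphi\leq H^*(x,t,D\varphi,D^2\varphi)$ at each local maximum point
$(x,t)$, $t>0$, of $v-\varphi$, for every $\varphi$ of class $C^2$.
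\emph{Supersolutions} are defined with lower semicontinuity, local minima and
the inequality $\partial_t\varphi\geq H_*$. A \emph{viscosity solution} is a
function that is both.
\end{defn}

Since $\A(p)p=0$, we have
$H(x,t,\lambda p,\lambda M+\kappa\,p\otimes p)=\lambda H(x,t,p,M)$ for
$\lambda>0$ and $\kappa\in\R$, and likewise for $H^*$ and $H_*$. The chain rule,
applied to test functions, then shows that $1+\tanh u$ is a viscosity solution
whenever $u$ is.

\begin{defn}\label{def:cp}
The \emph{comparison principle} for \eqref{eq:pde} is the following statement. If
$v$ is a bounded subsolution, $w$ is a bounded supersolution and
$v(\cdot,0)\leq v_0\leq w(\cdot,0)$ for some uniformly continuous $v_0$, then
$v\leq w$.
\end{defn}

\begin{rem}\label{rem:cp}
The comparison principle holds, for example, if on each strip $\R^N\times[0,T]$
the function $g$ is bounded and Lipschitz in $x$ uniformly in $t$
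\cite[Section~4]{GGIS}. We do not restrict ourselves to this case. Our argument
uses only the continuity of $g$ until its last step, where comparison is applied.
The proof in \cite{BR} ends in the same way, quoting comparison from \cite{BSS}
in the form that the upper and lower envelopes of $\sign$, composed with $u$, are
the maximal subsolution and the minimal supersolution. That form would serve here
equally well.

In both proofs well-posedness is a standing hypothesis, because it does not
follow from the continuity of $g$. For instance, let $e_1$ be the first
coordinate vector and $g=(1+x_1^2)/\mu(e_1)$. Then the constant $-1$ and the
$C^2$ function $-1+\max\{t+\arctan x_1-\pi/2,\,0\}^3$ are solutions with the same
initial datum, and their signs differ for large $t$.
\end{rem}

\section{Convergence of the discrete flows}

\subsection{The limit set}
For $t\in h\mathbb{N}$ let $E_h(t)$ be the closure of $\{u_h(\cdot,t)>-1\}$, and
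let
\[
K_h=\bigcup_{t\in h\mathbb{N}}E_h(t)\times\{t\},\qquad
K=\Bigl\{(x,t):\liminf_{h\to0}\dist((x,t),K_h)=0\Bigr\}.
\]
These sets are closed, and $\limsup^*u_h=-1$ outside $K$. Besides $|u_h|\leq1$,
we use only two properties of the scheme. The first is that $E_0:=E_h(0)$ is
independent of $h$ and contained in $\{u_0\geq0\}$. The second is that
\begin{equation}\label{eq:step}
\bigl(J_h*u_h(\cdot,t-h)\bigr)(x)+\beta g(x,t-h)\geq0
\qquad\text{if }(x,t)\in K_h\text{ and }t\geq h.
\end{equation}
It follows from \eqref{eq:scheme}, because the left-hand side is continuous
in $x$.

The next proposition allows both $t_0=0$ and $D\varphi(x_0,t_0)=0$. Its proof
uses the estimate for quadrics, Proposition~\ref{prop:consistency}, which is
proved independently in Subsection~\ref{sec:consistency}.

\begin{prop}\label{prop:test}
Let $(x_0,t_0)\in K\setminus(E_0\times\{0\})$, and let $\varphi$ be of class
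$C^2$ in a neighborhood of $(x_0,t_0)$ in $\R^{N+1}$. If $\varphi|_K$ has a local
minimum at $(x_0,t_0)$, then
\[
\partial_t\varphi(x_0,t_0)\leq
H^*\bigl(x_0,t_0,D\varphi(x_0,t_0),D^2\varphi(x_0,t_0)\bigr).
\]
\end{prop}

\begin{proof}
After adding $|x-x_0|^4+|t-t_0|^2$ and a constant to $\varphi$, the minimum is
strict and equal to $0$. Suppose that the inequality fails, and choose $a$
strictly between its two sides. Set $M=D^2\varphi(x_0,t_0)+\gamma\,\mathrm{Id}$
and $Q_\delta=\overline{B}_\delta(x_0)\times[t_0-\delta,t_0+\delta]$. Since $H^*$
is upper semicontinuous, we can fix $\gamma>0$ and then $\delta>0$ so small that
\begin{gather}
\partial_t\varphi\geq a\quad\text{and}\quad D^2\varphi\leq M
\qquad\text{in }Q_{2\delta},\label{eq:bounds}\\
a>H^*(x,t,D\varphi(x',t),M)
\qquad\text{for }(x,t),(x',t)\in Q_{2\delta},\ t\geq0.\label{eq:strict}
\end{gather}
We may also require that $Q_\delta$ does not meet $E_0\times\{0\}$ and that
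$\varphi>0$ on $K\cap\partial Q_\delta$. By compactness, there is
$r\in(0,\delta)$ such that
\begin{equation}\label{eq:boundary}
\varphi(x+\xi,t)>0\qquad\text{for }(x,t)\in K\cap\partial Q_\delta,\ |\xi|\leq r.
\end{equation}

Take a sequence $h\to0$ along which $\dist((x_0,t_0),K_h)\to0$, and let
$(x_h,t_h,\xi_h)$ minimize
\[
\varphi(x+\xi,t)\qquad\text{over }(x,t)\in K_h\cap Q_\delta,\ |\xi|\leq r.
\]
Then $t_h\geq h$, since $Q_\delta$ does not meet $E_0\times\{0\}$. Along a
subsequence, $(x_h,t_h,\xi_h)\to(\hat x,\hat t,\hat\xi)$ and
\[
p_h:=D\varphi(x_h+\xi_h,t_h)\to p:=D\varphi(\hat x+\hat\xi,\hat t).
\]
We have $(\hat x,\hat t)\in K$ and
$\varphi(\hat x+\hat\xi,\hat t)\leq\varphi(x_0,t_0)=0$, so $(\hat x,\hat t)$ is
interior to $Q_\delta$ by \eqref{eq:boundary}. Hence, for a fixed $d>0$, the
point $(x_h+y,t_h-h)$ lies in $K_h\cap Q_\delta$ whenever $y$ belongs to
\[
Y_h=\{y\in B_d:x_h+y\in E_h(t_h-h)\}.
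\]
For such $y$ and all $|\xi|\leq r$, minimality gives
$\varphi(x_h+y+\xi,t_h-h)\geq\varphi(x_h+\xi_h,t_h)$. By \eqref{eq:bounds} and
Taylor's formula with increment $\zeta=y+\xi-\xi_h$, it follows that
\begin{equation}\label{eq:taylor}
\langle p_h,\zeta\rangle+\tfrac12\langle M\zeta,\zeta\rangle\geq ah
\qquad\text{for all }y\in Y_h\text{ and }\zeta\in\overline{B}_r(y-\xi_h).
\end{equation}

\smallskip\noindent\emph{Case 1: $p\neq0$.}
Take $\zeta=y$ in \eqref{eq:taylor}. Proposition~\ref{prop:consistency} gives
$a\leq H(\hat x,\hat t,p,M)$, which contradicts \eqref{eq:strict}.

\smallskip\noindent\emph{Case 2: $p=0$.}
The point $\hat\xi$ minimizes $\varphi(\hat x+\cdot,\hat t)$ on $\overline{B}_r$,
and the gradient vanishes there. The Hessian form is therefore nonnegative on all
directions pointing from $\hat\xi$ into the ball. These directions include an
open half-space, so the form, being even and continuous, is nonnegative
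everywhere. Thus $M\geq0$ by \eqref{eq:bounds}, and $a>0$ by \eqref{eq:strict}
and \eqref{eq:Hzero}.

Write $\xi_h=-|\xi_h|\nu_h$ with $|\nu_h|=1$, and pass to a subsequence with
$\nu_h\to\nu$. Fix $L>0$. Since $p_h\to0$, the left-hand side of
\eqref{eq:taylor} is $o(h)$ uniformly for $|\zeta|\leq Lh$. As $a>0$, the balls
$\overline{B}_r(y-\xi_h)$ and $\overline{B}_{Lh}$ must be disjoint for every
$y\in Y_h$. Using also $|\xi_h+\frac r2\nu_h|\leq\frac r2$, we get
\[
|y+\tfrac r2\nu_h|\geq|y-\xi_h|-\tfrac r2\geq\tfrac r2+Lh.
\]
Squaring gives $\langle\nu_h,y\rangle+|y|^2/r\geq Lh$ for all $y\in Y_h$. By
Proposition~\ref{prop:consistency},
$L\leq H(\hat x,\hat t,\nu,\frac2r\mathrm{Id})$. This is impossible, since $L$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $(x_0,0)\in K$, then $x_0\in E_0$. Indeed, otherwise
Proposition~\ref{prop:test} with $\varphi(x,t)=t$ would give
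$1\leq H^*(x_0,0,0,0)=0$. Since $u_0\geq0$ on $E_0$, we obtain
$\one_K(\cdot,0)\leq1+\tanh u_0$.

Next, $\one_K$ is a subsolution. Let $\one_K-\varphi$ have a local maximum at a
point with $t>0$. If this point is in $K$, then $\varphi|_K$ has a local minimum
there and Proposition~\ref{prop:test} applies. Otherwise $\varphi$ itself has a
local minimum there, so $\partial_t\varphi=0$, $D\varphi=0$ and
$D^2\varphi\geq0$, and \eqref{eq:Hzero} applies.

The comparison principle now gives $\one_K\leq1+\tanh u$. Hence $u\geq0$ on $K$,
and $\limsup^*u_h=-1$ on $\{u<0\}$.

Finally, the two properties of the scheme stated at the beginning of this
subsection also hold for $(-u_h,-u_0,-g)$, with $E_0=\R^N\setminus\Omega_0$. Since
$\mu$ and $\A$ are even, a change of sign exchanges subsolutions and
supersolutions for $g$ with supersolutions and subsolutions for $-g$. Thus $-u$
solves the equation with forcing term $-g$, and comparison holds for that
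equation. The same argument gives $\limsup^*(-u_h)=-1$ on $\{u>0\}$, which is the
remaining assertion.
\end{proof}

\subsection{The consistency}\label{sec:consistency}
We cut off the kernel at the radius $\varrho=|\ln\eps|^{-1/2}$, which tends to
$0$ with $h$.

\begin{lemma}\label{lem:kernel}
For $e\in\Sph$ let $\Delta=e^\perp\cap B_\varrho$. As $h\to0$, uniformly in $e$,
\[
\int_{\R^N\setminus B_\varrho}J_h\,dy=o(\beta),\qquad
h\int_\Delta J_h\,dz=\frac{\beta}{2\mu(e)}+o(\beta),\qquad
\int_\Delta z\otimes z\,J_h\,dz=\beta\A(e)+o(\beta).
\]
\end{lemma}

\begin{proof}
Since $J_h(y)\leq C\eps^\alpha|y|^{-N-\alpha}$, the first integral is at most
$C\eps^\alpha|\ln\eps|^{\alpha/2}$, which is $o(\beta)$ by \eqref{eq:scales}. Put
$R=\varrho/\eps$, so that $R\to+\infty$. By scaling and $h=\eps\beta$, the second
quantity equals $\beta\int_{e^\perp\cap B_R}P\,dz$, and the part of $e^\perp$
outside $B_R$ contributes at most $CR^{-1-\alpha}$ to the integral of $P$. In
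polar coordinates $z=\eps\tau\theta/\norm(\theta)$, the third integral equals
\[
\eps\int_{\Sph\cap e^\perp}\frac{\theta\otimes\theta}{\norm(\theta)^{N+1}}
\Bigl(\int_0^{R\norm(\theta)}\frac{\tau^N\,d\tau}{1+\tau^{N+\alpha}}\Bigr)
d\Hd^{N-2}(\theta).
\]
Uniformly in $\theta$, the inner integral is $C_{N,\alpha}+o(1)$ if $\alpha>1$,
and $\ln R+O(1)=(1+o(1))|\ln\eps|$ if $\alpha=1$. In both cases it is
$(C_{N,\alpha}+o(1))\beta/\eps$.
\end{proof}

\begin{prop}\label{prop:consistency}
Fix $a\in\R$, $d>0$ and a symmetric matrix $M$. Along a sequence $h\to0$, let
$(x_h,t_h)\in K_h$, $t_h\geq h$, $(x_h,t_h)\to(\hat x,\hat t)$ and
$p_h\to p\neq0$. Suppose that
\begin{equation}\label{eq:quadric}
\langle p_h,y\rangle+\tfrac12\langle My,y\rangle\geq ah
\qquad\text{whenever }y\in B_d\text{ and }x_h+y\in E_h(t_h-h).
\end{equation}
Then $a\leq H(\hat x,\hat t,p,M)$.
\end{prop}

\begin{proof}
Let $e=p_h/|p_h|$, $\Delta=e^\perp\cap B_\varrho$ and
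$Z=\{z+se:z\in\Delta,\ |s|<\varrho\}$, so that $B_\varrho\subset Z\subset B_d$.
For $y=z+se\in Z$, the inequality in \eqref{eq:quadric} reads
$\lambda(y)s+q(z)\geq0$, where
\[
\lambda(y)=|p_h|+\langle Me,z+\tfrac s2e\rangle,\qquad
q(z)=\tfrac12\langle Mz,z\rangle-ah.
\]
Since $\varrho\to0$, we have $\lambda>0$ on $Z$ and
$\eta:=\sup_Z\bigl|\lambda^{-1}-|p|^{-1}\bigr|\to0$. The function
$f=q/|p|+\eta|q|$ depends only on $z$ and satisfies $f\geq q/\lambda$. Hence
\eqref{eq:quadric} implies
\begin{equation}\label{eq:graph}
u_h(x_h+z+se,t_h-h)\leq\sign(s+f(z))\qquad\text{for a.e. }z+se\in Z.
\end{equation}

On $\Delta$ we have
\begin{equation}\label{eq:small}
|f(z)|\leq C(|z|^2+h)\leq C(\varrho+\beta)(|z|+\eps),
\end{equation}
and in particular $|f|<\varrho$. By \eqref{eq:kernel},
$J_h(y)=\eps^\alpha\|(\eps,y)\|^{-N-\alpha}$, where
$\|(\tau,y)\|=(|\tau|^{N+\alpha}+\norm(y)^{N+\alpha})^{1/(N+\alpha)}$ is a norm on
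$\R^{N+1}$. If $|s|\leq|f(z)|$, then $\|(0,se)\|=o(1)\|(\eps,z)\|$ by
\eqref{eq:small}. The triangle inequality therefore gives
\begin{equation}\label{eq:flat}
J_h(z+se)=(1+o(1))J_h(z)\qquad\text{uniformly for }z\in\Delta,\ |s|\leq|f(z)|.
\end{equation}

Because $J_h$ is even, $\int_Z\sign(s)J_h\,dy=0$. By Lemma~\ref{lem:kernel}, the
mass of $J_h$ outside $Z$ is $o(\beta)$, and $\int_\Delta|q|J_h\,dz=O(\beta)$.
Using these facts together with \eqref{eq:step}, \eqref{eq:graph} and
\eqref{eq:flat}, we find
\begin{align*}
-\beta g(x_h,t_h-h)
&\leq\int_Z\bigl(\sign(s+f(z))-\sign(s)\bigr)J_h\,dy+o(\beta)\\
&=2\int_\Delta\int_{-f(z)}^0J_h(z+se)\,ds\,dz+o(\beta)\\
&=\frac2{|p|}\int_\Delta q\,J_h\,dz+o(\beta)
=\frac\beta{|p|}\Bigl(\tr(M\A(e))-\frac a{\mu(e)}\Bigr)+o(\beta).
\end{align*}
Here the integral in $s$ is oriented, and the last equality is
Lemma~\ref{lem:kernel}. We divide by $\beta$ and let $h\to0$. Since $e\to p/|p|$
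and $g$, $\mu$, $\A$ are continuous, we obtain
$a\leq\mu(p)\bigl(\tr(M\A(p))+g(\hat x,\hat t)|p|\bigr)$.
\end{proof}

\end{document}
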